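\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PD}{\mathcal{PD}}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title[Common bases without the extension property]{The common basis complex and partial decompositions without the extension property}
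\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"uck, Piterman and Welker proved that the common basis complex of a family of frames is equivariantly homotopy equivalent to the poset of partial decompositions, provided that the frames have an extension property. We show that, for every family of frames, the common basis complex collapses equivariantly onto its subcomplex of nested sets, and that the basis compatible chains of partial decompositions subdivide this subcomplex.

For a free module $R^n$, we determine exactly when the original equivalence holds. Let $b$ be the least rank of a free module $P\oplus R$ with $P$ not free. The two spaces are equivariantly homotopy equivalent if and only if $n\leq b$. If $R$ is stably finite and $n>b$, the highest degree in which the comparison map is not an isomorphism on homology is $2n-2b-1$. We also give a commutative ring over which the two spaces have different homotopy types for every $n\geq4$.
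\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring with the invariant dimension property and let $n\geq 2$. Rognes \cite{Rognes} described the quotients of his rank filtration of $K(R)$ by means of the \emph{common basis complex} $\CB(R^n)$. Its simplices are the sets of proper non-zero summands of $R^n$ that are spanned by subsets of a single basis. Although this complex has dimension $2^n-3$, Rognes showed that it has no homology above degree $2n-3$.

Br\"uck, Piterman and Welker \cite{BPW} compared it with the poset $\PD(R^n)^*$ of \emph{partial decompositions}. These are the non-empty subsets of decompositions of $R^n$ into proper non-zero free summands, ordered by refinement. Their main theorem \cite[Theorem 2.9]{BPW} concerns an arbitrary poset with a family of frames. It says that the common basis complex and the poset of partial decompositions are equivariantly homotopy equivalent if the frames have an \emph{extension property} (EP). For a commutative ring, (EP) holds in all ranks exactly when the ring is \emph{Hermite}, meaning that finitely generated stably free modules are free \cite[Proposition 3.1]{BPW}. Without (EP), one of the two maps used in their proof is not defined, and the proof gives no comparison.

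In this article, we remove the hypothesis and strengthen the conclusion. Our main result, Theorem~\ref{thm:main}, holds for every family of frames. It gives a collapse onto a subcomplex, followed by a subdivision, in place of a homotopy equivalence. The subdivision consists of those chains of partial decompositions that have a common basis, and under (EP) these are all chains. Theorem~\ref{thm:converse} shows that for free modules the other chains can never be included without changing the equivariant homotopy type. Together they give the following.

\begin{corollary}\label{cor:rings}
Let $R$ be a ring with the invariant dimension property.
\begin{enumerate}
\item The complex $\CB(R^n)$ collapses $\GL_n(R)$-equivariantly onto the $(2n-3)$-dimensional subcomplex of simplices in which any two summands are comparable or intersect trivially. If $R$ is Hermite, the order complex of $\PD(R^n)^*$ is a subdivision of this subcomplex.
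\item The spaces $\CB(R^n)$ and $\PD(R^n)^*$ are $\GL_n(R)$-homotopy equivalent for all $n$ if and only if $R$ is Hermite.
\end{enumerate}
\end{corollary}

The analogue of (1) holds for the other examples of \cite{BPW}, namely matroids, free groups and vector spaces with a non-degenerate form.

Over a ring that is not Hermite, the two spaces still have the same homology in high degrees. Theorem~\ref{thm:range} finds the exact range for each stably finite ring. It has the following consequence.

\begin{corollary}\label{cor:homology}
For every commutative ring $R\neq 0$, the comparison map induces isomorphisms of $\GL_n(R)$-modules
\[ H_i(\CB(R^n);\ZZ)\longrightarrow H_i(\PD(R^n)^*;\ZZ)\qquad\text{for } i\geq 2n-6. \]
If $n\geq4$ and $R^3\cong P\oplus R$ with $P$ not free, this map is not surjective for $i=2n-7$.
\end{corollary}

Forgetting the group action and allowing arbitrary maps does not restore the equivalence.

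\begin{corollary}\label{cor:abstract}
If $n\leq3$, then $\CB(R^n)\simeq\PD(R^n)^*$ for every commutative ring $R\neq0$. There is a commutative ring $R$ such that, for every $n\geq4$, the spaces $\CB(R^n)$ and $\PD(R^n)^*$ are not homotopy equivalent.
\end{corollary}

Much of the recent work on these complexes concerns Rognes' conjecture that $\CB(R^n)$ is $(2n-4)$-connected for local and Euclidean rings. Miller, Patzt and Wilson proved it for fields \cite{MPW}. Br\"uck, Miller and Piterman proved its analogue for free groups \cite{BMP1} and disproved it for several Euclidean domains \cite{BMP2}, both times using the theorem of \cite{BPW}. We prove no new case of the conjecture. Piterman, Shareshian and Welker \cite{PSW} obtained a version of the homotopy equivalence for all spherical buildings. They use a different poset, built from Levi spheres, and their theorem neither contains ours nor follows from it.

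Our proofs draw on several earlier ideas. The minimal meets that define our collapse are also the basis of the map $m$ in \cite[Section 4]{BPW}. The subdivision adapts Robinson's homeomorphism between the space of trees and the partition complex \cite[Proposition 2.7]{Robinson}; see Feichtner and M\"uller \cite{FM} for nested set complexes of semilattices. The matchings are instances of discrete Morse theory \cite{Forman,Freij}. Finally, the introduction of \cite{BPW} reports that Miller has another proof that $\CB(R^n)$ has a homotopy model of dimension $2n-3$.

\section{Preliminaries and Statement of the Main Results}\label{sec:prelim}

We first recall the setting of \cite{BPW} and introduce two subcomplexes. The three theorems of the article are stated in Subsection~\ref{sub:statements}.

\subsection{Frames, nested sets and compatible chains}

We write $\Delta\cS$ for the order complex of a poset $\cS$, and topological statements about a poset refer to this complex. Joins and meets are least upper bounds and greatest lower bounds. For a finite set $\tau\subseteq\cS$, let $\Sigma(\tau)$ consist of those joins of non-empty subsets of $\tau$ that exist. A finite non-empty antichain $\tau$ is a \emph{frame} if every non-empty subset of $\Sigma(\tau)$ with a lower bound in $\cS$ has a meet, and this meet belongs to $\Sigma(\tau)$.

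Fix a non-empty set $\F$ of frames. A set $\sigma\subseteq\cS$ is \emph{basis compatible} if $\sigma\subseteq\Sigma(\tau)$ for some $\tau\in\F$. These sets are the simplices of the \emph{common basis complex} $\CB(\cS,\F)$. If $\tau$ can be chosen so that, in addition, each of its elements lies below at most one element of $\sigma$, then $\sigma$ is a \emph{partial decomposition}, and we call its elements \emph{blocks}. The non-empty partial decompositions form the poset $\PD(\cS,\F)^*$, where $\sigma\leq\rho$ means that each block of $\sigma$ lies below a block of $\rho$.

Call two elements of $\cS$ \emph{disjoint} if they have no common lower bound. If two elements of $\Sigma(\tau)$ are not disjoint, their meet lies in $\Sigma(\tau)$ and so lies above an element of $\tau$. Hence the partial decompositions are exactly the basis compatible sets of pairwise disjoint elements.

\begin{definition}
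Two elements of $\cS$ \emph{cross} if they are neither comparable nor disjoint. A set is \emph{nested} if no two of its elements cross. We define
\begin{align*}
\N(\cS,\F)&=\{\sigma\in\CB(\cS,\F) : \sigma\text{ is nested}\},\\
\K(\cS,\F)&=\Big\{c\in\Delta\PD(\cS,\F)^* : \bigcup_{\sigma\in c}\sigma\text{ is basis compatible}\Big\}.
\end{align*}
\end{definition}

The family $\F$ has the \emph{extension property} (EP) if $\sigma\cup\rho$ is basis compatible whenever $\sigma\leq\rho$. By \cite[Lemma 2.7]{BPW}, this is equivalent to $\K(\cS,\F)=\Delta\PD(\cS,\F)^*$.

\subsection{Equivariant collapses}

Let a group $G$ act on a simplicial complex $X$, and let $Y$ be an invariant subcomplex. For simplices $\emptyset\neq\alpha\subseteq\beta$, the \emph{interval} $[\alpha,\beta]$ is the set of faces of $\beta$ containing $\alpha$. We call $X$ a \emph{$G$-expansion} of $Y$ if $X\setminus Y$ has a $G$-invariant partition into intervals $[\alpha,\beta]$ with $\alpha\neq\beta$, such that all faces of $\beta$ not containing $\alpha$ lie in $Y$. We say that $X$ \emph{$G$-collapses} onto $Y$ if $X$ is the union of a finite or infinite sequence of $G$-expansions $Y=X_0\subseteq X_1\subseteq\cdots$. For finite $X$, this is a collapse in the usual sense.

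A $G$-collapse gives an equivariant strong deformation retraction. For one expansion, move each point of $\beta$ parallel to the vector from the barycenter of $\alpha$ to that of $\beta\setminus\alpha$, until one of its coordinates in $\alpha$ is zero. For a sequence, retract $X_k$ onto $X_{k-1}$ during the time $[2^{-k},2^{-k+1}]$.

We use discrete Morse theory in the following form.

\begin{lemma}\label{lem:morse}
Suppose that $X\setminus Y$ has a $G$-invariant partition into intervals. Let $w$ be a $G$-invariant function on $X\setminus Y$ that is constant on each of them, with values in the positive integers or in a finite totally ordered set. Assume that, for each interval $[\alpha,\beta]$ of the partition, every face $\nu\notin Y$ of $\beta$ not containing $\alpha$ has $w(\nu)<w(\beta)$.
\begin{enumerate}
\item If no interval is a singleton, then $X$ $G$-collapses onto $Y$.
\item If $w$ takes finitely many values, then $X$ is $G$-homotopy equivalent, relative to $Y$, to a space obtained from $Y$ by equivariantly attaching one cell of dimension $\dim\sigma$ for each singleton interval $\{\sigma\}$.
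\end{enumerate}
\end{lemma}

\begin{proof}
The simplices of weight at most $k$ form a subcomplex together with $Y$. To pass from one such subcomplex to the next, first add the intervals that are not singletons. This is a $G$-expansion. Then attach the singletons along their boundaries. This proves (1), and (2) follows by induction from the gluing lemma for $G$-homotopy equivalences.
\end{proof}

\subsection{Free modules}

Rings are unital and have the invariant dimension property. Modules are finitely generated right modules. A ring $R$ is \emph{stably finite} if $P\oplus R^k\cong R^k$ implies $P=0$. Commutative rings and Noetherian rings are examples. Over such a ring, if $A\subseteq B$ are free summands of $R^n$, then $\rk A\leq\rk B$, with equality only if $A=B$.

Let $M=R^n$ with $n\geq2$. Take for $\cS$ the non-zero free summands of $M$ that have a non-zero free complement, and for $\F$ the decompositions of $M$ into free summands of rank one. Each $\Sigma(\tau)$ is then the poset of non-empty proper subsets of an $n$-element set. We write $\CB(M)$, $\N(M)$, $\K(M)$ and $\PD(M)^*$ for the resulting objects. The largest nested families of non-empty proper subsets of an $n$-element set have $2n-2$ members, so $\dim\N(M)=2n-3$.

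\begin{definition}
Let $b(R)$ be the least $m$ such that $R^m\cong P\oplus R$ for some non-free module $P$. Put $b(R)=\infty$ if there is no such $m$.
\end{definition}

Removing one copy of $R$ at a time, we see that
\begin{equation}\label{eq:small}
P\oplus R^a\cong R^m\ \text{ and }\ m<b(R)\quad\Longrightarrow\quad P\text{ is free}.
\end{equation}
In particular, $R$ is Hermite if and only if $b(R)=\infty$.

For $\sigma\in\PD(M)^*$, let $\Phi(\sigma)$ be the sum of its blocks, and put $\rk\sigma=\rk\Phi(\sigma)$. The module $M/\Phi(\sigma)$ is free. If $\sigma\leq\rho$ and $B\in\rho$, let $\sigma_B$ be the sum of the blocks of $\sigma$ contained in $B$. It is a free summand of $B$, possibly zero, and
\begin{equation}\label{eq:quotient}
M/\Phi(\sigma)\cong M/\Phi(\rho)\oplus\bigoplus_{B\in\rho}B/\sigma_B.
\end{equation}
Write $\sigma\preceq\rho$ if $\sigma\leq\rho$ and $B/\sigma_B$ is free for all $B\in\rho$.

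\begin{lemma}\label{lem:order}
The relation $\preceq$ is a partial order whose order complex is $\K(M)$. If $n\leq b(R)$, then (EP) holds.
\end{lemma}

\begin{proof}
If $\sigma\leq\rho$ have a common basis, then $\sigma\preceq\rho$. Conversely, let $\sigma_0\preceq\cdots\preceq\sigma_t$. Choose bases of the blocks of $\sigma_0$. Since all quotients involved are free, we can extend them successively to bases of the blocks of $\sigma_1,\dots,\sigma_t$, and finally to a basis of $M$. So the chain lies in $\K(M)$, which also gives transitivity. Every block has rank less than $n$, so the last statement follows from \eqref{eq:small}.
\end{proof}

\begin{definition}
A module $P$ is \emph{primitive of length $m$} if $P\oplus R\cong R^m$, the module $P$ is not free, and $P$ is not the direct sum of non-zero modules $P_1,P_2$ such that $P_1\oplus R$ and $P_2\oplus R$ are free.
\end{definition}

\begin{lemma}\label{lem:primitive}
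If $R$ is stably finite and $b=b(R)$ is finite, there is a primitive module of length $b$.
\end{lemma}

\begin{proof}
Take a non-free $P$ with $P\oplus R\cong R^b$. Suppose that $P=P_1\oplus P_2$ with $P_i\neq0$ and $P_i\oplus R\cong R^{m_i}$. Then $m_i\geq2$ and $m_1+m_2=b+1$. Thus $m_i<b$, so both $P_i$ are free, a contradiction.
\end{proof}

\subsection{Statement of the main results}\label{sub:statements}

\begin{theorem}\label{thm:main}
Let a group $G$ act on a poset $\cS$, and let $\F$ be any non-empty $G$-invariant set of frames.
\begin{enumerate}
\item The complex $\CB(\cS,\F)$ $G$-collapses onto $\N(\cS,\F)$.
\item The complex $\K(\cS,\F)$ is a subdivision of $\N(\cS,\F)$. More precisely, the map $\iota\colon|\K(\cS,\F)|\to|\N(\cS,\F)|$ that sends a vertex $\sigma$ to the barycenter of the simplex $\sigma$, and is affine on simplices, is a $G$-homeomorphism.
\end{enumerate}
In particular, under (EP) the poset $\PD(\cS,\F)^*$ is $G$-homeomorphic to a subcomplex onto which $\CB(\cS,\F)$ $G$-collapses.
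\end{theorem}

Let $r$ be the retraction given by (1). For every $\F$ we obtain an equivariant \emph{comparison map}
\[ \kappa\colon|\CB(\cS,\F)|\xrightarrow{\ \iota^{-1}\circ r\ }|\K(\cS,\F)|\subseteq|\Delta\PD(\cS,\F)^*|, \]
in which the first arrow is a $G$-homotopy equivalence. The next two theorems describe, for free modules, what happens when (EP) fails.

\begin{theorem}\label{thm:converse}
Let $R$ be a ring with the invariant dimension property and let $n\geq2$. The following are equivalent:
\begin{enumerate}
\item $n\leq b(R)$.
\item The frames of $R^n$ satisfy (EP).
\item $\CB(R^n)$ and $\PD(R^n)^*$ are $\GL_n(R)$-homotopy equivalent.
\item There is a continuous $\GL_n(R)$-map $|\Delta\PD(R^n)^*|\to|\CB(R^n)|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:range}
Let $R$ be stably finite and let $n>b=b(R)$.
\begin{enumerate}
\item Up to $\GL_n(R)$-homotopy equivalence relative to $\K(R^n)$, the complex $\Delta\PD(R^n)^*$ is obtained from $\K(R^n)$ by attaching cells of dimension at most $2n-2b-1$.
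\item If there is a primitive module of length $m<n$, then the cokernel of $\kappa_*$ in degree $d=2n-2m-1$ surjects onto $\ZZ$. If moreover $R$ is uncountable, so is $H_d(\PD(R^n)^*;\ZZ)$.
\end{enumerate}
In particular, $\kappa_*\colon H_i(\CB(R^n);\ZZ)\to H_i(\PD(R^n)^*;\ZZ)$ is an isomorphism for $i\geq2n-2b$, and it is injective but not surjective for $i=2n-2b-1$.
\end{theorem}

\section{Examples}\label{sec:examples}

We now apply the theorems and deduce the corollaries of the introduction.

\subsection{Families with the extension property}

In \cite[Section 3]{BPW}, (EP) is verified for flats of matroids, free factors of free groups, non-degenerate subspaces of a space with a non-degenerate form, and totally isotropic subspaces of a symplectic space. In all these cases, Theorem~\ref{thm:main} embeds the poset of partial decompositions in the common basis complex as an equivariant strong deformation retract. When $\cS$ is finite, the two complexes have the same simple homotopy type.

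\subsection{A poset with four elements}

Let $\cS=\{x_0,x_1,y_0,y_1\}$ with only the relations $x_0<y_0$ and $x_1<y_1$, and let $\F=\{\{y_0,x_1\},\{y_1,x_0\}\}$. Then $\CB(\cS,\F)$ consists of two disjoint edges, and $\K(\cS,\F)$ is its barycentric subdivision. The poset $\PD(\cS,\F)^*$ is connected, because $\{x_0\}<\{y_0\}$. So the restriction to basis compatible chains is already needed for finite posets.

\subsection{Free modules}

Corollary~\ref{cor:rings} follows from Theorems~\ref{thm:main} and~\ref{thm:converse}. By Lemma~\ref{lem:order}, we also see that $(\PD(R^n)^*,\preceq)$ is an equivariant model of $\CB(R^n)$ whether or not $R$ is Hermite.

Let $R$ be commutative. If $P\oplus R\cong R$, then $P=0$. If $P\oplus R\cong R^2$, then $P\cong\bigwedge^2R^2\cong R$. Hence $b(R)\geq3$. Since $\kappa$ is a homotopy equivalence for $n\leq b(R)$, this gives the first statement of Corollary~\ref{cor:abstract}. Together with Theorem~\ref{thm:range}, it gives Corollary~\ref{cor:homology}.

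\subsection{A ring of continuous functions}

Let $X$ be the one-point compactification of the disjoint union of the unit spheres $S^{2m-1}\subset\CC^m$, $m\geq3$. Since $X$ is compact and metrizable, the ring $C(X)$ of continuous complex-valued functions is a separable commutative Banach algebra.

\begin{proposition}\label{prop:uncountable}
For $R=C(X)$ and $n\geq4$, the group $H_1(\PD(R^n)^*;\ZZ)$ is uncountable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:range}(2), it suffices to find a primitive module of length $m=n-1$. Let $v\in R^m$ be the inclusion into $\CC^m$ on $S^{2m-1}$ and a constant unit vector elsewhere. Put $P=R^m/vR$, so that $P\oplus R\cong R^m$.

Projective $R$-modules correspond to complex vector bundles on $X$ \cite{Swan}. The bundle of $P$ restricts on $S^{2m-1}$ to the bundle $E$ with fiber $z^\perp$ at $z$, whose unitary frame bundle is $U(m)\to S^{2m-1}$. If $E$ were trivial, this fibration would have a section, and $\pi_{2m-2}U(m-1)$ would inject into $\pi_{2m-2}U(m)$. By results of Bott \cite{Bott1,Bott2}, these groups are $\ZZ/(m-1)!$ and $0$. As $m\geq3$, the bundle $E$ is non-trivial and $P$ is not free.

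Suppose that $P=P_1\oplus P_2$ with $P_i\neq0$ and $P_i\oplus R$ free. Then $E=E_1\oplus E_2$, where each $E_i$ has positive rank and becomes trivial after adding a trivial line bundle. Let $g_i$ be a clutching function of $E_i$. In the product $g_1\oplus g_2=(g_1\oplus1)(1\oplus g_2)$ both factors are null-homotopic. So $E$ is trivial, a contradiction.
\end{proof}

\begin{proposition}\label{prop:countable}
If $R$ is a separable commutative Banach algebra and $n\geq3$, then $H_1(\CB(R^n);\ZZ)$ is countable.
\end{proposition}

\begin{proof}
Put $M=R^n$. A \emph{polygon} is a cyclic sequence $(v_i)_{i\in\ZZ/l}$ in $M$ such that each pair $(v_i,v_{i+1})$ is part of a basis. Identifying a vector with its span, we view a polygon as a closed edge path in $\CB(M)$.

We claim that polygons generate $H_1$. Let $(N_i)$ be a closed edge path, and let $B_i$ be a common basis for $N_i$ and $N_{i+1}$. Choose $x_i\in B_{i-1}\cap N_i$ and $y_i\in B_i\setminus N_i$. The set $(B_{i-1}\cap N_i)\cup(B_i\setminus N_i)$ is a basis containing $x_i$ and $y_i$, so $x_i,N_i,y_i$ lie in a simplex. So do $N_i,y_i,x_{i+1},N_{i+1}$, by means of $B_i$. The path is therefore homotopic to $(\dots,x_i,y_i,x_{i+1},y_{i+1},\dots)$. After removing repetitions $y_i=x_{i+1}$, this is a polygon.

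Polygons of length two are null-homotopic. Those of a given length $l\geq3$ form a subspace of the second countable space $M^l$. It thus suffices to show that the homology class is locally constant on this subspace. Since $\GL_n(R)$ is open in the matrix algebra, being part of a basis is an open condition on a tuple of vectors.

Fix a polygon $(v_i)$ and an index $i$. Choose bases $(v_i,v_{i-1},u,\dots)$ and $(v_i,v_{i+1},u',\dots)$. Let $C$ be the span of the first basis with $v_i$ omitted. Subtracting a multiple of $v_i$ from $u'$, we may assume that $u'\in C$. Then $u'$ is part of a basis of $C$, since $C/u'R\cong M/(v_iR+u'R)$ is free. Let $(w_j)$ be close to $(v_j)$. Then $M=w_iR\oplus C$, and both $(w_i,w_{i-1},u)$ and $(w_i,w_{i+1},u')$ are parts of bases. Hence each edge of the path
\[ w_{i-1},\ u,\ C,\ u',\ w_{i+1} \]
spans a simplex with $w_i$. So $w_{i-1},w_i,w_{i+1}$ is homotopic, relative to its ends, to a path that does not depend on $w_i$. Take a product neighborhood of $(v_j)$ on which this holds for all $i$. Changing one vector at a time shows that the class is constant on it.
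\end{proof}

The two propositions complete the proof of Corollary~\ref{cor:abstract}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline}

Consider $\ZZ^5$, and abbreviate $\langle e_1,e_2\rangle$ to $12$, and so on. The simplex $\sigma=\{12,23,123,45\}$ is not nested, because $12$ and $23$ cross. Their meet $2$ crosses nothing in $\sigma$. Thus $\sigma$ and $\sigma\cup\{2\}$ have the same crossing elements, and we remove them together. In general, we use all minimal meets of crossing elements at once. No choices are made, so the collapse is equivariant.

For the subdivision, view a point of $\N(\cS,\F)$ as a forest hanging from its maximal elements, with the barycentric coordinates as edge lengths. Its horizontal slices form a chain of partial decompositions. For example, if the vertices $12$, $1$ and $3$ have weights proportional to $1$, $2$ and $2$, the slices are $\{12,3\}>\{1,3\}>\{1\}$, all of equal thickness.

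\subsection{Detailed proof}

We omit $(\cS,\F)$ from the notation. For $\sigma\in\CB$, let $\Cl(\sigma)$ be the set of meets of those non-empty subsets of $\sigma$ that have a lower bound. If $\sigma\subseteq\Sigma(\tau)$ for a frame $\tau$, then $\Cl(\sigma)\subseteq\Sigma(\tau)$. Let $\crs(\sigma)$ be the set of elements of $\sigma$ that cross some element of $\sigma$. For $\sigma\notin\N$, define
\[ \mu(\sigma)=\min\Cl(\crs(\sigma)),\qquad \sigma^-=\sigma\setminus\mu(\sigma),\qquad \sigma^+=\sigma\cup\mu(\sigma), \]
where $\min$ denotes the set of minimal elements. Then $\mu(\sigma)\neq\emptyset$ and $\sigma^+\in\CB$.

\begin{lemma}\label{lem:crossing}
If $\sigma\in\CB\setminus\N$ and $\sigma^-\subseteq\nu\subseteq\sigma^+$, then $\crs(\nu)=\crs(\sigma)$.
\end{lemma}

\begin{proof}
It suffices to show that no $x\in\mu(\sigma)$ crosses any $y\in\sigma^+$. Suppose first that $y\in\Cl(\crs(\sigma))$. If $x$ and $y$ are not disjoint, then $x\wedge y$ exists and lies in $\Cl(\crs(\sigma))$. By minimality, $x\leq y$.

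Otherwise $y\in\sigma\setminus\crs(\sigma)$. Write $x=y_1\wedge\dots\wedge y_k$ with $y_i\in\crs(\sigma)$, and note that $y$ crosses no $y_i$. If $y$ is disjoint from some $y_i$, it is disjoint from $x$. If $y\geq y_i$ for some $i$, then $y\geq x$. In the remaining case $y\leq y_i$ for all $i$, so $y\leq x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:crossing}, the intervals $[\sigma^-,\sigma^+]$ partition $\CB\setminus\N$. The partition is $G$-invariant and has no singletons. The function
\[ w(\sigma)=4^{|\crs(\sigma)|}+|\sigma^-| \]
is $G$-invariant and constant on each interval. Let $\nu\notin\N$ be a face of $\sigma^+$ that does not contain $\sigma^-$. Then $\crs(\nu)\subseteq\crs(\sigma)$. If equality holds, then $\nu^-\subsetneq\sigma^-$ and $w(\nu)<w(\sigma)$. If not, put $k=|\crs(\sigma)|$. Since $|\mu(\sigma)|\leq2^k$, we have
\[ w(\nu)\leq4^{k-1}+|\sigma^+|\leq4^{k-1}+2^k+|\sigma^-|<w(\sigma). \]
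Now apply Lemma~\ref{lem:morse}(1).
\end{proof}

Write $\mathbf 1_\sigma$ for the indicator function of a set $\sigma\subseteq\cS$.

\begin{lemma}\label{lem:slices}
Let $f\colon\cS\to[0,\infty)$ be a function whose support $\nu$ is a non-empty simplex of $\N$. There is a unique expression $f=\sum_{i=0}^kt_i\mathbf 1_{\sigma_i}$ with $t_i>0$ and $\sigma_0>\dots>\sigma_k$ in $\PD^*$.
\end{lemma}

\begin{proof}
For $y\in\nu$, put $h(y)=\sum_{z>y}f(z)$ and $J_y=[h(y),h(y)+f(y))$. No two elements of $\nu_{\geq y}$ are disjoint, so they form a chain. Taken in decreasing order, their intervals $J_z$ tile $[0,h(y)+f(y))$ from left to right.

Put $\sigma(t)=\{y\in\nu:t\in J_y\}$. By the tiling, $\sigma(t)$ is an antichain in the nested set $\nu$, and hence a partial decomposition. The tiling also shows that for $0\leq s\leq t$, each element of $\sigma(t)$ lies below an element of $\sigma(s)$. Since $f=\int_0^\infty\mathbf 1_{\sigma(t)}\,dt$, the distinct non-empty sets $\sigma(t)$ give an expression of the required form.

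Conversely, take any such expression. Put $\sigma'(t)=\sigma_i$ for $t_0+\dots+t_{i-1}\leq t<t_0+\dots+t_i$, and $\sigma'(t)=\emptyset$ for $t\geq t_0+\dots+t_k$. Fix $y\in\nu$, and let $j$ be the largest index with $y\in\sigma_j$. For $i\leq j$ there is exactly one $z_i\in\sigma_i$ with $z_i\geq y$, and $z_0\geq\dots\geq z_j=y$. For $i>j$ there is none: such an element would lie below a block of $\sigma_j$, necessarily $y$, and so would equal $y$. Consequently
\[ h(y)=\sum_{i\leq j,\ z_i>y}t_i\qquad\text{and}\qquad f(y)=\sum_{i\leq j,\ z_i=y}t_i. \]
Thus $y\in\sigma'(t)$ exactly when $t\in J_y$. So $\sigma'(t)=\sigma(t)$ for all $t$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\sigma\leq\rho$, then each block of $\sigma$ lies below one block of $\rho$ and is disjoint from the others. Hence the union of a chain in $\K$ is a simplex of $\N$, and $\iota$ is a well-defined continuous $G$-map.

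A point of $|\N|$ is a function $f$ as in Lemma~\ref{lem:slices} with total sum $1$. The chain given by the lemma has union $\nu$, so it lies in $\K$. Therefore $f$ has exactly one preimage, namely the point with barycentric coordinates $t_i|\sigma_i|$. The preimage of a closed simplex $\nu$ is the finite complex of chains of partial decompositions contained in $\nu$. By compactness, $\iota^{-1}$ is continuous on each closed simplex, and hence continuous.
\end{proof}

\section{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:range}}

\subsection{Outline}

Throughout, $M=R^n$, $G=\GL_n(R)$ and $b=b(R)$. If $n>b$, we can write
\begin{equation}\label{eq:flag}
M=L\oplus P\oplus C,\qquad H=L\oplus P,
\end{equation}
where $L$, $H$ and $C$ are free of ranks $1$, $b$ and $n-b$, and $P$ is not free. Since $P\oplus C$ is free, $\{L\}<\{H\}$ is an edge of $\Delta\PD(M)^*$. It does not lie in $\K(M)$.

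The stabilizer of this edge fixes no path from $\{L\}$ to $\{H\}$ in $\K(M)$, and this obstructs equivariant maps. For Theorem~\ref{thm:range}(1), we match the chains outside $\K(M)$ so that only short ones remain. For Theorem~\ref{thm:range}(2), we extend the edge to a sphere and detect the sphere by a cocycle that vanishes on $\K(M)$.

\subsection{Fixed points}

\begin{lemma}\label{lem:stabilizer}
Suppose that $R$ has no non-zero nilpotent ideal. Let $V=P\oplus C=N\oplus D$ be a free module, where $N$ and $D$ are non-zero and free. If the stabilizer of $P$ in $\GL(V)$ preserves $N$, then $N=P$.
\end{lemma}

\begin{proof}
Let $p,e\in\End(V)$ be the projections onto $P$ and $N$ along $C$ and $D$. For all $x\in\End(V)$, the automorphism $1+px(1-p)$ stabilizes $P$, so $(1-e)p\,x\,(1-p)e=0$. Hence the two-sided ideals $J_1$ and $J_2$ generated by $(1-e)p$ and $(1-p)e$ satisfy $J_1J_2=0$. The matrix ring $\End(V)$ has no non-zero nilpotent ideal, so $J_1\cap J_2=0$. Both
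\[ (1-e)pe=-(1-e)(1-p)e\qquad\text{and}\qquad(1-p)ep=-(1-p)(1-e)p \]
lie in this intersection. Thus $pN\subseteq N$ and $eP\subseteq P$.

It follows that $P=X\oplus Y$ and $N=X\oplus Z$, where $X=N\cap P$, $Y=P\cap D$ and $Z=N\cap C$. Write $C=Z\oplus W$. Then $V=X\oplus Y\oplus Z\oplus W$ and $D\cong Y\oplus W$. Let $\varphi$ be a homomorphism $X\to Y$, $Z\to Y$ or $Z\to W$, extended by zero to $V$. The automorphism $1+\varphi$ stabilizes $P$, so it preserves $N$, and this forces $\varphi=0$. Therefore $\Hom(N,Y)=0$ and $\Hom(Z,D)=0$. As $N$ and $D$ are non-zero free modules and $Z$ is projective, $Y=Z=0$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $R$ be infinite, let $L\in\cS$ have rank one, and let $U=1+\Hom(M/L,L)\leq G$. If $U$ fixes $\sigma\in\PD(M)^*$, then $\Phi(\sigma)\neq M$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(\sigma)=M$. Let $N$ be a block, and let $e$ be the projection onto $N$ along the other blocks.

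Assume that $N\cap L=0$. Then $1+\varphi\in U$ preserves $N$ if and only if $\varphi|_N=0$. Since the orbit of $N$ is finite, there are only finitely many restrictions $\varphi|_N$. Some $\varphi|_N$ is non-zero, because $N\not\subseteq L$. Then $1+\varphi$ moves $N$ to another block, so $e\varphi|_N=-1$. Thus $\varphi|_N$ is split injective, and every element of $\Hom(N,L)$ has the form $a\varphi|_N$ with $a\in\End(L)$. This is impossible, as $\Hom(N,L)$ is infinite.

So every block meets $L$ non-trivially. Since $U$ fixes $L$ pointwise, it preserves every block and commutes with $e$. Use a basis whose first vector spans $L$. Then $e$ commutes with $aE_{1j}$ for all $a\in R$ and $j\geq2$, where $E_{1j}$ is a matrix unit. This gives $e=\varepsilon1+y$, with $\varepsilon\in R$ a central idempotent and $y\in\sum_{j\geq2}RE_{1j}$. The idempotent $(1-\varepsilon)e=(1-\varepsilon)y$ is nilpotent, hence zero. So $1-\varepsilon$ annihilates the non-zero free module $N$, and $\varepsilon=1$. Then $e$ is invertible and $N=M$, a contradiction.
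\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Lemma~\ref{lem:order} and Theorem~\ref{thm:main} give (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. Suppose that (4) holds and $n>b$. Choose $L$, $H$ and $P$ as in \eqref{eq:flag}.

Let a bar denote reduction modulo the Jacobson radical of $R$. Homomorphisms between reductions of projective modules lift, and by Nakayama's lemma every lift of an isomorphism is an isomorphism. Hence $\bar R$ has the invariant dimension property and $\bar P$ is not free. In particular $\bar R$ is not semisimple, so it is infinite. Lifting block triangular matrices also shows that the stabilizers in $G$ of $L$, of $H$ and of the pair $(L,H)$ surject onto the corresponding stabilizers in $\GL_n(\bar R)$.

Composing the map in (4) with the equivalence $|\CB(M)|\to|\K(M)|$ and with reduction, we get a $G$-map
\[ F\colon|\Delta\PD(M)^*|\longrightarrow|\K(\bar M)|. \]
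The target is an order complex, so the fixed set of a subgroup is the subcomplex spanned by its fixed vertices.

If $\sigma$ is a vertex of $\K(\bar M)$ fixed by the stabilizer of $L$, then $\Phi(\sigma)\neq\bar M$ by Lemma~\ref{lem:full}. So $\Phi(\sigma)=\bar L$ by Lemma~\ref{lem:stabilizer}, that is, $\sigma=\{\bar L\}$. Hence $F(\{L\})=\{\bar L\}$.

Let $\Gamma$ be the stabilizer of $(L,H)$, and suppose that it fixes a neighbor $\sigma$ of $\{\bar L\}$ in $\K(\bar M)$. Since $\Gamma$ contains $1+\Hom(M/L,L)$, we again have $\Phi(\sigma)\neq\bar M$. A common basis for $\sigma$ and $\bar L$ shows that $\sigma>\{\bar L\}$, and that $\Phi(\sigma)/\bar L$ is a non-zero free summand of $\bar M/\bar L$ with a non-zero free complement. This summand is preserved by the whole stabilizer of $\bar H/\bar L$ in $\GL(\bar M/\bar L)$. By Lemma~\ref{lem:stabilizer} it equals $\bar H/\bar L\cong\bar P$, which is not free. This contradiction shows that $\{\bar L\}$ is an isolated fixed point of $\Gamma$.

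The edge $\{L\}<\{H\}$ is fixed pointwise by $\Gamma$, so $F(\{H\})=\{\bar L\}$. Thus the stabilizer of $\bar H$ preserves $\bar L$. Lemma~\ref{lem:stabilizer} gives $\bar H=\bar L$, which contradicts $\bar P\neq0$.
\end{proof}

\subsection{A matching on the incompatible chains}

From now on, $R$ is stably finite and $n>b$. The integer $2\rk\sigma-|\sigma|$ increases strictly along chains, so $\Delta\PD(M)^*$ is finite-dimensional. Comparing ranks, we also have
\begin{equation}\label{eq:samerank}
\sigma\leq\pi\leq\rho\ \text{ and }\ \rk\sigma=\rk\pi\quad\Longrightarrow\quad\sigma_B=\pi_B\text{ for all }B\in\rho.
\end{equation}
Call a pair $\sigma<\rho$ \emph{bad} if $\sigma\not\preceq\rho$. Taking $\pi=\rho$ in \eqref{eq:samerank} shows that a bad pair has $\rk\sigma<\rk\rho$.

Let $c$ be a chain outside $\K(M)$. By Lemma~\ref{lem:order}, some pair of consecutive elements of $c$ is bad. Let $\sigma<\rho$ be the last such pair, and put
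\[ \pi(c)=\{\sigma_B : B\in\rho,\ \sigma_B\neq0\}\in\PD(M)^*. \]
By \eqref{eq:samerank}, the chains with $\pi(c)=\pi$ are exactly the unions $c=\lambda\cup\gamma$ of two non-empty chains with the following properties:
\begin{enumerate}[label=(\roman*)]
\item the largest element $\sigma$ of $\lambda$ satisfies $\sigma\leq\pi$ and $\rk\sigma=\rk\pi$;
\item $\gamma\in\K(M)$, its least element $\rho$ forms a bad pair $\pi<\rho$, and no block of $\rho$ contains two blocks of $\pi$.
\end{enumerate}
Note that $\lambda$ consists of the elements of $c$ of rank at most $\rk\pi$.

Fix $\pi$. For $\alpha\leq\pi$ and $\beta\geq\pi$, define
\[ \hat\alpha=\{\alpha_A:A\in\pi,\ \alpha_A\neq0\},\qquad\beta^\circ=\{B\in\beta:\pi_B\neq0\}. \]
The first operation is also used in \cite[Section 3]{BMP1}. Both are idempotent and preserve $\leq$. They satisfy $\alpha\leq\hat\alpha\leq\pi\leq\beta^\circ\subseteq\beta$ and $\rk\hat\alpha=\rk\alpha$.

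Call $\alpha\in\lambda$ \emph{loose} if $\hat\alpha\neq\alpha$, and call $\beta\in\gamma$ \emph{loose} if $\beta^\circ\neq\beta$. If $\lambda$ has a loose element, let $\alpha$ be the largest one and put $t(c)=\hat\alpha$. If only $\gamma$ has loose elements, let $\beta$ be the least one and put $t(c)=\beta^\circ$. In both cases, set $c^-=c\setminus\{t(c)\}$ and $c^+=c\cup\{t(c)\}$. If $c$ has no loose elements, call it \emph{critical} and set $c^-=c^+=c$.

\begin{lemma}\label{lem:matching}
The intervals $[c^-,c^+]$ form a $G$-invariant partition of the chains outside $\K(M)$. They satisfy the hypotheses of Lemma~\ref{lem:morse} for the lexicographically ordered weight
\[ w(c)=\big(\rk\pi(c),\ |\pi(c)|,\ \#\{\text{loose elements of }c\},\ |c^-|\big). \]
\end{lemma}

\begin{proof}
Suppose that $t(c)=\hat\alpha$. The elements of $\lambda$ above $\alpha$ are not loose, so they are $\geq\hat\alpha$. Thus $\lambda\cup\{\hat\alpha\}$ is a chain. Since $\hat\alpha\leq\pi$ has the same rank as $\alpha$, adding or removing it preserves (i).

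Suppose that $t(c)=\beta^\circ$. The elements of $\gamma$ below $\beta$ are not loose, so they are $\leq\beta^\circ$. Thus $\gamma\cup\{\beta^\circ\}$ is a chain, and it lies in $\K(M)$ because $\beta^\circ\subseteq\beta$. The blocks in $\beta\setminus\beta^\circ$ are free and contain no block of $\pi$. So the conditions on $\rho$ in (ii) hold for $\beta$ if and only if they hold for $\beta^\circ$. Hence adding or removing $\beta^\circ$ preserves (ii).

In both cases $\pi(c^\pm)=\pi(c)$, and $t(c)$ is not loose. So $c^-$ and $c^+$ have the same loose elements, and $t(c^\pm)=t(c)$. The intervals therefore form a partition, and $w$ is constant on each of them. The construction is $G$-invariant, and $w$ takes finitely many values.

Now let $c=c^+=\lambda\cup\gamma$ and $\pi=\pi(c)$. Let $e\subseteq c$ be a chain outside $\K(M)$, with last bad pair $\sigma'<\rho'$. Since $\gamma\in\K(M)$, we have $\sigma'\in\lambda$, so $\rk\pi(e)=\rk\sigma'\leq\rk\pi$. Suppose that equality holds. Then $\rk\rho'>\rk\pi$, so $\rho'\in\gamma$. By \eqref{eq:samerank}, $\pi(e)$ consists of the non-zero modules $\pi_B$ with $B\in\rho'$. Hence $|\pi(e)|\leq|\pi|$, with equality only if $\pi(e)=\pi$. In that case, every loose element of $e$ is a loose element of $c$. If the two chains have the same loose elements, then both are critical or $t(e)=t(c)$, and so $e^-\subseteq c^-$. Thus $w(e)\leq w(c)$, with equality only if $e^-=c^-$.
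\end{proof}

\begin{lemma}\label{lem:critical}
A critical chain has at most $2n-2b$ elements.
\end{lemma}

\begin{proof}
Let $c=\lambda\cup\gamma$ be critical and let $\pi=\pi(c)$. If $\alpha\leq\alpha'$ in $\lambda$ have equal rank, then $\alpha=\hat\alpha=\hat\alpha'=\alpha'$ by \eqref{eq:samerank}. Hence $|\lambda|\leq\rk\pi$.

Put $\delta(\beta)=\rk\beta-|\beta|=\sum_{B\in\beta}(\rk B-1)$. Blocks are proper summands, so $\delta(\beta)\leq n-2$. Let $\beta<\beta'$ in $\gamma$. Every block of $\beta'$ contains a block of $\pi$, and therefore a block of $\beta$. Thus $|\beta'|\leq|\beta|$ and $\rk\beta'\geq\rk\beta$, and equality in both would force $\beta=\beta'$. So $\delta$ increases strictly along $\gamma$.

Let $\rho$ be the least element of $\gamma$, and let $s\geq1$ be the number of $B\in\rho$ for which $B/\pi_B$ is not free. By \eqref{eq:small}, each such $B$ has rank at least $b$. Hence $\delta(\rho)\geq s(b-1)$, and
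\[ |c|\leq\rk\pi+n-1-s(b-1). \]
If $s\geq2$, the claim follows from $\rk\pi\leq n-1$. If $s=1$, then by \eqref{eq:quotient} the free module $M/\Phi(\pi)$ is the direct sum of a non-free module and a free module. By \eqref{eq:small} its rank is at least $b$. So $\rk\pi\leq n-b$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
The singleton intervals in Lemma~\ref{lem:matching} are the critical chains. They have dimension at most $2n-2b-1$ by Lemma~\ref{lem:critical}. Apply Lemma~\ref{lem:morse}(2).
\end{proof}

\subsection{A sphere and a cocycle}

Let $P$ be primitive of length $m<n$. Put $q=n-m$ and $d=2q-1$, and write
\[ M=P\oplus L_0\oplus L_1\oplus\dots\oplus L_q\qquad\text{with }L_i\cong R. \]
Set $L=L_0$, $H=P\oplus L$ and $C_i=L_1\oplus\dots\oplus L_i$, with $C_0=0$. For $0\leq i<q$, define subsets of $\PD(M)^*$ by
\[ X_i=\{\sigma: L\in\sigma,\ \Phi(\sigma\setminus\{L\})=C_i\},\qquad X_{q+i}=\{\sigma:H\oplus C_i\in\sigma\}. \]
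The sets $X_0,\dots,X_d$ are pairwise disjoint, since at most one block of $\sigma$ contains $L$. Let $f$ be the integral $d$-cochain on $\Delta\PD(M)^*$ with $f(\sigma_0<\dots<\sigma_d)=1$ if $\sigma_j\in X_j$ for all $j$, and with value $0$ on all other chains.

\begin{lemma}\label{lem:cocycle}
The cochain $f$ is a cocycle and vanishes on $\K(M)$.
\end{lemma}

\begin{proof}
A chain with value $1$ has both $L$ and $H$ among its blocks. Since $H/L\cong P$ is not free, it does not lie in $\K(M)$.

Let $\sigma_0<\dots<\sigma_d$ have value $1$, and insert one more element $\sigma$ into this chain. We claim that $\sigma$ lies in the same set $X_j$ as one of its neighbors. Then exactly two faces of the longer chain have value $1$, and they have opposite signs. So the claim shows that $f$ is a cocycle.

The element $\sigma_0=\{L\}$ is minimal, so there are three cases to consider.

\emph{Case 1: $\sigma_i<\sigma<\sigma_{i+1}$ with $i\leq q-2$.} Both neighbors have $L$ as a block, so $L\in\sigma$. The free summand $\Phi(\sigma\setminus\{L\})$ lies between $C_i$ and $C_{i+1}$. By comparing ranks, it equals one of them.

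\emph{Case 2: $\sigma$ directly follows $\sigma_{q+i}$ with $i\geq0$.} Let $B$ be the block of $\sigma$ containing $H\oplus C_i$. If $i\leq q-2$, then $B\subseteq H\oplus C_{i+1}$, so $B$ equals one of these two modules. If $i=q-1$, then $H\oplus C_i$ has rank $n-1$ and therefore equals $B$.

\emph{Case 3: $\sigma_{q-1}<\sigma<\sigma_q$.} Here $H\in\sigma_q$. Let $Q=\sigma_H$, and let $C$ be the sum of the blocks of $\sigma$ not contained in $H$. Then $L\subseteq Q$. Since $C_{q-1}\cap H=0$, we also have $C_{q-1}\subseteq C$. The module $H\oplus C$ is a free summand of $M$ containing $H\oplus C_{q-1}$, which has rank $n-1$. So either $C=C_{q-1}$ and $M/(H\oplus C)\cong R$, or $H\oplus C=M$. In both cases, the freeness of
\begin{equation}\label{eq:middle}
M/\Phi(\sigma)\cong H/Q\oplus M/(H\oplus C)
\end{equation}
shows that $H/Q\oplus R$ is free. The module $Q/L\oplus R\cong Q$ is free as well. Since $P\cong Q/L\oplus H/Q$ is primitive, $Q=L$ or $Q=H$.

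If $Q=L$, then $L\in\sigma$. As $P$ is not free, \eqref{eq:middle} forces $C=C_{q-1}$, and $\sigma\in X_{q-1}$. If $Q=H$, let $N_1,\dots,N_k$ be the blocks of $\sigma$ in $H$, with $L\subseteq N_1$. Then $P\cong N_1/L\oplus N_2\oplus\dots\oplus N_k$. For $k\geq2$ this module is free, because $N_1/L\oplus R\cong N_1$. Hence $k=1$ and $\sigma\in X_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(2) and of the final statement]
For each non-empty proper subset $I$ of $\{0,\dots,q\}$, put
\[ \alpha_I=\{L_i:i\in I\},\qquad\beta_I=\Big\{P\oplus\bigoplus_{i\in I}L_i\Big\}\cup\{L_j:j\notin I\}. \]
The sum of $P$ with at least one of the $L_i$ is free, so these are elements of $\PD(M)^*$. Each of the two families is ordered by inclusion of the index sets, and so spans a sphere of dimension $q-1$. Moreover, $\alpha_I<\beta_J$ for all $I$ and $J$. Together they span the join $S^{q-1}*S^{q-1}=S^d$.

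The cocycle $f$ is non-zero on exactly one facet of this sphere, namely the one whose index sets in both families are $\{0\}\subset\{0,1\}\subset\dots\subset\{0,\dots,q-1\}$. Hence $f$ defines a surjection $H_d(\PD(M)^*;\ZZ)\to\ZZ$. By Lemma~\ref{lem:cocycle}, it vanishes on the image of $\kappa_*$.

Every cycle on which $f$ is non-zero involves the vertex $\{L\}$. Translating by $g\in G$, we obtain a homology class all of whose representing cycles involve $\{gL\}$. If $H_d(\PD(M)^*;\ZZ)$ were countable, choosing one cycle in each class would show that the orbit of $L$ is countable. For uncountable $R$ this is false. This proves (2).

Finally, part (1) gives $H_i(\Delta\PD(M)^*,\K(M);\ZZ)=0$ for $i\geq2n-2b$. By the long exact sequence and Theorem~\ref{thm:main}, $\kappa_*$ is an isomorphism in these degrees and is injective in degree $2n-2b-1$. It is not surjective there, by (2) and Lemma~\ref{lem:primitive}.
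\end{proof}

\end{document}
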